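\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\rmod}{\textup{mod-}}
\newcommand{\cO}{\mathcal{O}}

\title[A short proof of Kawamata's versality theorems]{A short proof of Kawamata's versality theorems \\
for perverse coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

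\begin{document}

\begin{abstract}
We give a short proof of Kawamata's description of the versal non-commutative deformations of
simple perverse coherent sheaves.
A direct computation of one module replaces the theory of iterated extensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a noetherian complete local algebra over an algebraically closed field $k$, with residue field $k$,
and let $f: Y \to X = \Spec(R)$ be a projective morphism.
A tilting generator $P$ on $Y$ singles out an abelian subcategory $\Perv(Y/X)$ of $D^b(\coh(Y))$,
whose objects are called {\em perverse coherent sheaves}.
The functor $R\Hom(P,\bullet)$ identifies them with the finitely generated modules over $\End(P)$.

Kawamata (\cite{K2}~Theorems~6.1 and 6.2) proved two theorems on the non-commutative deformations of the
simple objects in this category.
The purpose of this paper is to give a simpler proof of both.
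The first concerns all the simple objects together:

\begin{Thm}[=Theorem~\ref{all}]\label{intro1}
Let $P_1,\dots,P_m$ be the indecomposable projective objects of $\Perv(Y/X)$, and let $s_1,\dots,s_m$ be its
simple objects.
Then the versal deformation of $\bigoplus_{j=1}^m s_j$ is $\bigoplus_{i=1}^m P_i$,
and its parameter algebra is $\End(\bigoplus_{i=1}^m P_i)$.
\end{Thm}

The second concerns the two categories of Bridgeland and Van den Bergh (\cite{Br}, \cite{VdB}),
with one simple object left out.
The notation is explained in \S 3.

\begin{Thm}[=Theorem~\ref{curves}]\label{intro2}
Suppose that $Rf_*\cO_Y = \cO_X$ and that the closed fiber of $f$ is a curve with irreducible components
$C_1,\dots,C_r$.
Let $P$ and $P'$ be the reduced tilting generators of ${}^{-1}\Perv(Y/X)$ and ${}^0\Perv(Y/X)$.
Let $I \subset A = \End(P)$ and $I' \subset A' = \End(P')$ be the two-sided ideals generated by the
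endomorphisms which factor through $\cO_Y$.

(A) The evaluation map $f^*f_*P \to P$ is surjective.
If $Q$ is its kernel, then $Q[1]$ belongs to ${}^{-1}\Perv(Y/X)$ and is the versal deformation of
$\bigoplus_{j=1}^r \cO_{C_j}(-1)[1]$.
The parameter algebra is $\End(Q[1]) \cong A/I$.

(B) The cokernel $Q'$ of the evaluation map $f^*f_*P' \to P'$ belongs to ${}^0\Perv(Y/X)$ and is the
versal deformation of $\bigoplus_{j=1}^r \cO_{C_j}(-1)$.
The parameter algebra is $\End(Q') \cong A'/I'$.
\end{Thm}

The proof in \cite{K2} rests on two theorems of \cite{K1}: an iterated non-trivial extension is flat over its
endomorphism ring, and the tower of universal extensions is versal.
Each half of Theorem~\ref{intro2} then takes four further arguments.
Perversity is checked with a description of the category by cohomology sheaves,
the omitted simple object is excluded from the composition factors by a passage to the limit,
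the groups $\Hom$ and $\Ext^1$ into the simple objects are calculated,
and finally the kernel of a homomorphism of parameter algebras is determined.

We replace these four arguments by the formulas
\begin{equation}\label{key}
R\Hom(P,Q[1]) \cong A/I, \qquad R\Hom(P',Q') \cong A'/I',
\end{equation}
which are read off from the kernel of a single homomorphism out of a trivial bundle (Proposition~\ref{compute}).
They give the perversity and the endomorphism rings at once.
They also reduce versality to a statement on one-dimensional modules,
which is checked from the definition (Proposition~\ref{versal}):
a deformation over an algebra $B$ is a free $B$-module of rank one,
and the action of $A$ on a generator is the required homomorphism to $B$.
Thus no theorem of deformation theory is used.
Apart from textbook facts, we quote only the results of tilting theory which are needed to state the theorems.

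Several ingredients come from earlier work.
The idea of Proposition~\ref{versal} is a known one in the deformation theory of modules
(Laudal \cite{La}, Segal \cite{Se}).
Donovan and Wemyss applied it to the {\em contraction algebra} $A/I$ (\cite{DW1}~3.1, \cite{DW2}~3.9),
and they define their universal sheaf as the object which corresponds to this algebra under tilting
(\cite{DW1}, \cite{DW3}).
Bodzenta and Bondal (\cite{BB1}) obtained $Q$ and $Q'$ as projective generators of the null category of $f$,
by means of a semi-orthogonal decomposition and glued $t$-structures, and proved $\End(Q) \cong A/I$ for
flopping contractions.
In \cite{BB2} they related the null category to deformations,
through a classification of its simple objects and a general representability theorem.
The vanishing arguments for $\Ext^1$ in \S 3 are those of \cite{VdB}~Lemmas~3.2.3 and 3.2.4,
and a free presentation of $f_*P$ is also used in \cite{K2}.
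Our contribution is the direct proof of (\ref{key}) and the deduction of all the assertions from it,
with no use of iterated extensions or of the null category.

The assumptions on $k$, $R$ and $f$ in the first paragraph are kept throughout.
The characteristic of $k$ is arbitrary.
For a base which is not complete, see Remark~\ref{remarks}~(1).
All sheaves are coherent, and $(\rmod A)$ denotes the category of finitely generated right $A$-modules.

\section{Perverse coherent sheaves and modules}

\begin{Defn}
A {\em tilting generator} is a locally free sheaf $P$ on $Y$ which generates the derived category of
quasi-coherent sheaves and satisfies $\Ext^q(P,P) = 0$ for $q > 0$.
Its category of {\em perverse coherent sheaves} $\Perv(Y/X)$ consists of the objects $E \in D^b(\coh(Y))$
for which $R\Hom(P,E)$ is concentrated in degree $0$.
\end{Defn}

The algebra $A = \End(P)$ is finite as an $R$-module.
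Generation enters the proofs only through the following equivalence, which is the starting point of \cite{K2} as well.

\begin{Thm}[Bondal \cite{Bo}, Rickard \cite{Ri}]
The functor $R\Hom(P,\bullet)$ is an equivalence from $D^b(\coh(Y))$ to $D^b(\rmod A)$.
In particular, it restricts to a $k$-linear equivalence of abelian categories
\[
\Phi = \Hom(P,\bullet): \Perv(Y/X) \to (\rmod A).
\]
\end{Thm}

Let $\mathfrak m$ be the maximal ideal of $R$ and $J$ the Jacobson radical of $A$.
We recall two standard facts on finite algebras over a complete local ring (\cite{CR}~\S\S 5--6).
First, $J^n \subset \mathfrak mA \subset J$ for large $n$.
Second, $V \mapsto V/VJ$ is a bijection between the finite sets of isomorphism classes of
indecomposable projective modules and of simple modules in $(\rmod A)$.

Let $P_i$ be the indecomposable projective objects of $\Perv(Y/X)$, and let $s_i$ be the simple quotient of $P_i$.
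Schur's lemma gives $\dim \Hom(P_i,s_j) = \dim \Hom(s_i,s_j) = \delta_{ij}$.
The $P_i$ are the indecomposable summands of $P$, so the {\em reduced} tilting generator $\bigoplus_i P_i$
defines the same category.
From now on we take $P = \bigoplus_i P_i$, and we denote by $e_i \in A$ the projector onto $P_i$.
Then $\Phi(s_j)$ is one-dimensional, and $e_i$ acts on it as $\delta_{ij}$.
Since $J$ is the common annihilator of the simple modules, we have
\begin{equation}\label{basic}
A = \Bigl(\bigoplus_i ke_i\Bigr) \oplus J.
\end{equation}

\section{The case of one-dimensional fibers}

In this section we suppose that $Rf_*\cO_Y = \cO_X$ and that the scheme theoretic closed fiber $C$ has dimension $1$.
We recall the objects which occur in Theorem~\ref{intro2}.
The facts quoted in this recollection are due to Van den Bergh (\cite{VdB}~\S\S 3.2, 3.4, 3.5).

The irreducible components $C_1,\dots,C_r$ of $C$, with their reduced structures, are projective lines.
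There are globally generated line bundles $L_i$ on $Y$ with $\deg(L_i \vert_{C_j}) = \delta_{ij}$.
Generators of the $R$-modules $\Ext^1(L_i,\cO_Y)$ and $H^0(L_i)$ define exact sequences
\begin{equation}\label{bundles}
0 \to \cO_Y^{\oplus a_i} \to \tilde P_i \to L_i \to 0, \qquad
0 \to \tilde P'_i \to \cO_Y^{\oplus b_i} \to L_i \to 0.
\end{equation}
Removing the trivial summands from $\tilde P_i$ and $\tilde P'_i$ leaves indecomposable bundles
$P_i$ and $P'_i \cong P_i^*$.\footnote{Van den Bergh works with $P_i^*$ directly.
The dual of $\tilde P'_i$ is globally generated and $H^1(\tilde P'_i) = 0$,
so this dual is a sum of copies of $\cO_Y$ and the $P_j$ by \cite{VdB}~Proposition~3.2.6 and Theorem~3.5.5.
Its determinant is $L_i$, hence $P'_i \cong P_i^*$.}
We put $P_0 = P'_0 = \cO_Y$.

\vskip 1pc

(A) $P = \bigoplus_{i=0}^r P_i$ is a reduced tilting generator, whose category is denoted by ${}^{-1}\Perv(Y/X)$.
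The corresponding simple objects are $s_0 = \cO_C$ and $s_j = \cO_{C_j}(-1)[1]$ for $1 \le j \le r$.

(B) $P' = \bigoplus_{i=0}^r P'_i$ is a reduced tilting generator, whose category is denoted by ${}^0\Perv(Y/X)$.
The corresponding simple objects are $s'_0 = \omega_C[1]$ and $s'_j = \cO_{C_j}(-1)$ for $1 \le j \le r$.

\vskip 1pc

We put $A = \End(P)$, $A' = \End(P')$ and
\[
Q = \Ker(f^*f_*P \to P), \qquad Q' = \Coker(f^*f_*P' \to P').
\]
The ideal $I = Ae_0A$ consists of the finite sums of composites $P \to \cO_Y \to P$, and similarly for $I' \subset A'$.

The first sequence in (\ref{bundles}) and $H^1(\cO_Y) = 0$ show that $P$ is globally generated.
The dual of the second sequence shows that $(P')^*$ is globally generated.

Since the fibers of $f$ have dimension at most $1$, we have $\Ext^q(T,E) = H^q(T^* \otimes E) = 0$ for $q \ge 2$,
any locally free sheaf $T$ and any sheaf $E$ (\cite{Ha}~III.11.2).
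Hence $\Ext^1(T,\bullet)$ preserves surjections, and
\begin{equation}\label{quotient}
\Ext^1(T,E) = 0 \quad \Longrightarrow \quad \Ext^1(T,\bar E) = 0
\text{ for every quotient } \bar E \text{ of any } E^{\oplus n}.
\end{equation}

\begin{Prop}\label{compute}
(A) $R\Hom(P,Q[1]) \cong A/I$ in $D^b(\rmod A)$.

(B) $R\Hom(P',Q') \cong A'/I'$ in $D^b(\rmod A')$.
\end{Prop}

\begin{proof}
Let $T$ be $P$ or $P'$.
We have $\Ext^1(T,\cO_Y) = 0$, because $\cO_Y$ is a summand of $T$.
Generators of the $R$-module $H^0(T)$ define a homomorphism $\pi$, whose kernel we call $K$:
\[
0 \to K \to \cO_Y^{\oplus n} \xrightarrow{\ \pi\ } T.
\]
Every homomorphism $\cO_Y \to T$ lifts through $\pi$.
Therefore the image of
\begin{equation}\label{ideal}
\pi \circ \bullet: \Hom(T,\cO_Y^{\oplus n}) \to \End(T)
\end{equation}
is $I$ or $I'$, respectively.
The long exact sequences for $\Ext^{\bullet}(T,\bullet)$ used below are sequences of right $\End(T)$-modules.

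\vskip 1pc

(A) Here $\pi$ is surjective, so $\Ext^1(P,K)$ is the cokernel $A/I$ of (\ref{ideal}).

Let $K_0 \subset K$ be the subsheaf generated by the global sections.
We have $H^0(P) = R^{\oplus n}/H^0(K)$, and $f^*$ is right exact.
Hence $f^*f_*P = \cO_Y^{\oplus n}/K_0$, with the evaluation map induced by $\pi$, and
\begin{equation}\label{QK}
Q = K/K_0.
\end{equation}
By (\ref{quotient}) with $E = \cO_Y$, both $H^1(K_0)$ and $\Ext^1(P,K_0)$ vanish.
The first vanishing and $H^0(K_0) = H^0(K)$ give $H^0(Q) = 0$, so that
\[
\Hom(P,Q) \subset \Hom(\cO_Y^{\oplus n},Q) = 0.
\]
The second vanishing gives $\Ext^1(P,Q) \cong \Ext^1(P,K) \cong A/I$.

\vskip 1pc

(B) Let $G$ be the image of $\pi$, so that $Q' = P'/G$.
Since $H^0(\cO_Y^{\oplus n}) \to H^0(G)$ is surjective and $H^1(\cO_Y) = 0$, we have $H^1(K) = 0$.
The sheaf $(P')^* \otimes K$ is a quotient of a finite sum of copies of $K$,
so $\Ext^1(P',K) = H^1((P')^* \otimes K) = 0$ by (\ref{quotient}).
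Thus every homomorphism $P' \to G$ lifts through $\pi$, which means that $\Hom(P',G) = I'$.

As $G$ and $Q'$ are quotients of $\cO_Y^{\oplus n}$ and $P'$,
we also have $\Ext^1(P',G) = \Ext^1(P',Q') = 0$ by (\ref{quotient}).
The sequence $0 \to G \to P' \to Q' \to 0$ now gives $R\Hom(P',Q') \cong A'/I'$.
\end{proof}

\section{Non-commutative deformations}

We need only the definitions from \cite{K1} and \cite{K2}~\S 5.

An {\em $r$-pointed algebra} is a $k$-algebra $B$ with $k$-algebra homomorphisms $k^r \to B$ and
$\epsilon: B \to k^r$ whose composite is the identity of $k^r$.
Homomorphisms of such algebras commute with both maps.
We write $M_B = \Ker(\epsilon)$, and $e_1,\dots,e_r \in B$ for the standard idempotents of $k^r$.
The category $(\Art_r)$ consists of the finite dimensional $B$ for which $M_B$ is nilpotent.

Let $V$ be an object of a $k$-linear abelian category on which a noetherian $k$-algebra $B$ acts from the left,
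by a $k$-algebra homomorphism $B \to \End(V)$.
Then $\bullet \otimes_B V$ denotes the right exact functor on $(\rmod B)$ which takes $B$ to $V$,
and $V$ is {\em flat} if this functor is exact.

\begin{Defn}\label{def}
Let $F = \bigoplus_{j=1}^r F_j$ be a direct sum in a $k$-linear abelian category, with its natural action of $k^r$.
A {\em deformation} of $F$ over $B \in (\Art_r)$ is an object $V$ with a flat left action of $B$,
together with a $k^r$-linear isomorphism $k^r \otimes_B V \cong F$.
Isomorphisms of deformations respect both data.

Let $\Lambda$ be a noetherian $r$-pointed algebra which is the inverse limit of its finite dimensional quotients
$\Lambda_n = \Lambda/M_{\Lambda}^{n+1}$.
Let $E$ be an object with a left action of $\Lambda$ and an isomorphism $k^r \otimes_{\Lambda} E \cong F$,
such that the $E_n = \Lambda_n \otimes_{\Lambda} E$ are deformations of $F$ and $E = \varprojlim E_n$.
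We say that $E$ is the {\em versal deformation} of $F$, with {\em parameter algebra} $\Lambda$,
if the following hold for every deformation $V$ over any $B \in (\Art_r)$:

\begin{enumerate}
\item There is a homomorphism $g: \Lambda \to B$ of $r$-pointed algebras such that
$B \otimes_{\Lambda} E \cong V$ as deformations.

\item All such $g$ induce the same map $\Lambda/M_{\Lambda}^2 \to B/M_B^2$.
\end{enumerate}
\end{Defn}

If $M_B^{n+1} = 0$, then $g$ factors through $\Lambda_n$, and $B \otimes_{\Lambda} E = B \otimes_{\Lambda_n} E_n$.
So (1) and (2) are the conditions of \cite{K2} for the formal deformation $\{E_n\}$ to be versal.
All these notions are preserved by $k$-linear equivalences of abelian categories.

\section{Versality}

We return to the general situation of \S 2.

\begin{Prop}\label{versal}
Let $s_1,\dots,s_r$ be some of the simple objects of $\Perv(Y/X)$.
Put $e = 1 - (e_1 + \dots + e_r)$ and $\Lambda = A/AeA$.
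Let $E \in D^b(\coh(Y))$ be an object such that $R\Hom(P,E) \cong \Lambda$.
Then $E$ belongs to $\Perv(Y/X)$ and is the versal deformation of $F = \bigoplus_{j=1}^r s_j$,
with parameter algebra $\End(E) \cong \Lambda$.
\end{Prop}

\begin{proof}
The object $E$ is perverse by definition.
Applying $\Phi$, we may work in $(\rmod A)$.
There $E = \Lambda$, and $\End_A(\Lambda) = \Lambda$ acts by left multiplication.
Moreover $F = k^r$, on which $A$ acts through the projection $\epsilon: A \to k^r$ given by (\ref{basic}).
This projection makes $\Lambda$ an $r$-pointed algebra, and $M_{\Lambda}$ is the image of $J$.
Since $\Lambda$ is a finite $R$-module whose $J$-adic and $\mathfrak m$-adic topologies agree,
the $\Lambda_n$ are finite dimensional and $\Lambda = \varprojlim \Lambda_n$.
Each $E_n = \Lambda_n$ is free over $\Lambda_n$, so it is a deformation of $F$.

\vskip 1pc

(1) A deformation of $F$ over $B$ is a $(B,A)$-bimodule $V$, flat over $B$, with an identification
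$V/M_BV = k^r$ of bimodules.
Choose $v_0 \in V$ lifting $1 \in k^r$, and put $v = \sum_{i=1}^r e_iv_0e_i$.
Then $v$ also lifts $1$, and
\begin{equation}\label{generator}
ve_i = e_iv \quad (1 \le i \le r), \qquad ve = 0.
\end{equation}

The maps $N \to N \otimes_B V$, $x \mapsto x \otimes v$, form a morphism between two exact functors from
$(\rmod B)$ to vector spaces.
It is bijective for $N = k^r$, hence for the simple $B$-modules, which are the summands of $k^r$,
hence for all $N$ by induction on the length.
Taking $N = B$, we see that $V$ is a free left $B$-module with basis $v$.

We can therefore define a $k$-linear map $g: A \to B$ by
\[
va = g(a)v.
\]
It is multiplicative, because $vaa' = g(a)va' = g(a)g(a')v$.
Reduction modulo $M_BV$ shows that $g$ commutes with $\epsilon$,
and (\ref{generator}) says that $g(e_i) = e_i$ for $1 \le i \le r$ and $g(e) = 0$.
So $g$ induces a homomorphism $\Lambda \to B$ of $r$-pointed algebras.
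The map $B \otimes_{\Lambda} \Lambda \to V$, $b \otimes 1 \mapsto bv$, is an isomorphism of bimodules by the
definition of $g$.
It is an isomorphism of deformations because $v$ lifts $1$.

\vskip 1pc

(2) Let $g': \Lambda \to B$ be another homomorphism which induces $V$,
and let $v' \in V$ be the image of $1 \otimes 1$ under the corresponding isomorphism.
Then $v'a = g'(a)v'$.
As $v'$ lifts $1$, we have $v' = uv$ with $u \in 1 + M_B$.
Hence
\[
g'(a)u = ug(a) \qquad (a \in \Lambda).
\]
If $a \in M_{\Lambda}$, then $g(a)$ and $g'(a)$ lie in $M_B$, and this equation gives
$g'(a) \equiv g(a)$ modulo $M_B^2$.
On $k^r$ both maps are the identity.
\end{proof}

Both theorems are special cases.

\begin{Thm}\label{all}
The reduced tilting generator $P$ is the versal deformation of the direct sum of all the simple objects of
$\Perv(Y/X)$, with parameter algebra $A = \End(P)$.
\end{Thm}

\begin{proof}
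We have $R\Hom(P,P) = A$, so Proposition~\ref{versal} applies with $e = 0$.
\end{proof}

\begin{Thm}\label{curves}
We use the assumptions and the notation of \S 3.

(A) The map $f^*f_*P \to P$ is surjective.
The object $Q[1]$ belongs to ${}^{-1}\Perv(Y/X)$ and is the versal deformation of $\bigoplus_{j=1}^r s_j$,
with parameter algebra $\End(Q[1]) \cong A/I$.

(B) The object $Q'$ belongs to ${}^0\Perv(Y/X)$ and is the versal deformation of $\bigoplus_{j=1}^r s'_j$,
with parameter algebra $\End(Q') \cong A'/I'$.
\end{Thm}

\begin{proof}
We saw in \S 3 that $P$ is globally generated.
The rest is Proposition~\ref{versal} with $e = e_0$, whose hypothesis is Proposition~\ref{compute}.
\end{proof}

We also recover the two corollaries in \cite{K2}~\S 6.
For the first, (\ref{QK}) gives an explicit isomorphism.

\begin{Cor}
In the situation of \S 3, we have $Q \cong Q'$ and $A/I \cong A'/I' \cong (A/I)^{\mathrm{op}}$.
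\end{Cor}

\begin{proof}
For any sheaf $T$ and any generators of $H^0(T)$, the proof of (\ref{QK}) shows that
\[
\Ker(f^*f_*T \to T) \cong K/K_0 = \Coker(f^*f_*K \to K).
\]
We take $T = \tilde P_i$.
As generators we use the basis of $\cO_Y^{\oplus a_i}$ and liftings of the $b_i$ generators of $H^0(L_i)$
chosen in (\ref{bundles}).
Then $K \cong \tilde P'_i$ by the snake lemma.
Trivial summands contribute to neither side, so summation over $i$ gives $Q \cong Q'$.
Taking endomorphism rings, we obtain $A/I \cong A'/I'$.
Finally $P' \cong P^*$, and transposition is an anti-isomorphism $A \to A'$ which carries $I$ onto $I'$.
\end{proof}

The second goes back to Donovan and Wemyss, who determined the support of the contraction algebra in \cite{DW2}.

\begin{Cor}
In the situation of \S 3, $\dim_k A/I < \infty$ if and only if $f$ is an isomorphism over the complement of the
closed point.
\end{Cor}

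\begin{proof}
For $x \in X$, let $R_x$ be the local ring and put $Y_x = Y \times_X \Spec(R_x)$.
It is enough to show that $(A/I)_x = 0$ if and only if $Y_x \to \Spec(R_x)$ is an isomorphism.
The first condition means that $P \vert_{Y_x}$ is a summand of a trivial bundle.
Since $H^0(\cO_{Y_x}) = R_x$ is local, it means that $P \vert_{Y_x}$ is trivial.
This holds if $Y_x = \Spec(R_x)$.
Conversely, if it holds, then the line bundle $\det P$, which is ample (\cite{VdB}~Proposition~3.2.7),
is trivial on $Y_x$.
Then $Y_x$ is finite over $R_x$, and $Y_x = \Spec H^0(\cO_{Y_x}) = \Spec(R_x)$.
\end{proof}

\begin{Rem}\label{remarks}
(1) The introduction of \cite{K2} states the theorems for the completion at a $k$-valued point $\mathfrak m$
of an arbitrary noetherian $k$-algebra $R$.
This is the same problem.
A tilting generator pulls back to a tilting generator on $Y \times_X \Spec(\hat R)$,
with endomorphism algebra $A \otimes_R \hat R$.
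By flatness, a deformation of simple modules lying over $\mathfrak m$ has a finite filtration with these modules
as factors, so it is killed by a power of $\mathfrak m$.
The modules with the latter property are the same for $A$ and for $A \otimes_R \hat R$.

(2) The deformations of $\bigoplus_{j=1}^r \cO_{C_j}(-1)$ in ${}^0\Perv(Y/X)$ coincide with those in $(\coh(Y))$.
Indeed, as in \cite{BB2}, a flat object $V$ is the same as an exact functor $\bullet \otimes_B V$ on $(\rmod B)$.
Its values are successive extensions of the $\cO_{C_j}(-1)$, so they lie in both categories.
In either category the short exact sequences are given by the distinguished triangles of $D^b(\coh(Y))$.

(3) Arbitrary subsets of the simple objects are considered in \cite{K3}~Theorem~2.1.
In the arXiv version of that paper, the versal deformation is described as the object corresponding to the
cone of the multiplication map $Ae \otimes_{eAe} eA \to A$.
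By Proposition~\ref{versal} it corresponds to the cokernel, and the two can differ.
For example, let $R = k$, $Y = \mathbf P^2$ and $P = \cO \oplus \cO(1) \oplus \cO(2)$,
and let $e$ be the projector onto $\cO(1)$.
Then one component of this map is $H^0(\cO(1))^{\otimes 2} \to H^0(\cO(2))$, which is not injective.
\end{Rem}

\end{document}
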